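# A short proof of the Ebenfelt–Xiao–Xu theorem on the logarithmic term of the Szegő kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt, Xiao and Xu obtained the boundary expansion of the Szegő kernel of a circle bundle over a possibly noncompact Kähler manifold. They expressed its coefficients through the Tian–Yau–Zelditch–Catlin coefficients, which answers a question of Lu and Tian. We give a short proof of their full theorem. Up to a polynomial and a rapidly decreasing error, the Bergman functions are the moments of one smooth function $f$. Summing a geometric series gives the Cauchy integral of $f$, and the logarithmic coefficient is $-f$. An appendix proves the Bergman expansion itself from the $L^2$ estimate for $\bar\partial$.

## 1. The theorem

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a complex manifold $M$ of dimension $n$. If $h=e^{-\varphi}$ in a local frame, put
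$$
\omega=\tfrac i2\partial\bar\partial\varphi,\qquad dV=\frac{\omega^n}{n!},\qquad \operatorname{Ric}=-\tfrac i2\partial\bar\partial\log\det(\varphi_{j\bar l}).
$$
We do not require $M$ to be compact or $\omega$ to be complete. We assume throughout:

* **(a)** $M$ admits some complete Kähler metric.
* **(b)** $\operatorname{Ric}\ge -C_0\,\omega$ for a constant $C_0\geq 0$.

For $k\ge0$, let $H_k$ be the space of holomorphic sections of $L^k$ that are square integrable for $h^k$ and $dV$. Its *Bergman function* is the smooth function
$$
b_k(z)=\sup\{|s(z)|^2: s\in H_k,\ \|s\|\le1\}.
$$
The *Tian–Yau–Zelditch–Catlin coefficients* $a_j\in C^\infty(M)$ are defined by the expansion
$$
b_k=\pi^{-n}\sum_{j=0}^N a_jk^{n-j}+O(k^{n-N-1})\qquad(k\to\infty).\tag{1}
$$
It holds for every $N$, locally uniformly with all derivatives. This is known, and we also prove it in the appendix.

For $v\in L^*$, let $z$ be its base point, and put $x=|v|^2$ and $\rho=1-x$. Let $D=\{\rho>0\}$ and $S=\{\rho=0\}$. Give $S$ the measure $d\sigma=\frac{d\theta}{2\pi}\,dV$, where $\theta$ is the angle in the fibre. The *Hardy space* $H^2$ consists of the holomorphic functions $F$ on $D$ with
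$$
\|F\|^2=\sup_{0<r<1}\int_S|F(rv)|^2\,d\sigma(v)<\infty .
$$
The *Szegő kernel* $\Pi$ is its reproducing kernel, so $\Pi(v,v)$ is the squared norm of the functional $F\mapsto F(v)$. We call a smooth function *flat* if it vanishes to infinite order.

**Theorem** ([EXX2, Theorems 1 and 2, Corollary 1]). *Assume (a) and (b).*

**(i)** *There are $\Phi,\Psi\in C^\infty(D\cup S)$, unique modulo functions flat along $S$, such that*
$$
\Pi(v,v)=\frac{\Phi(v)}{\rho^{n+1}}+\Psi(v)\log\rho\qquad(v\in D).
$$

**(ii)** *There are unique $A_j,B_j\in C^\infty(M)$ such that, for every $N$,*
$$
\Phi=\sum_{j=0}^nA_j\rho^j+O(\rho^{n+1}),\qquad \Psi=\sum_{j=0}^NB_j\rho^j+O(\rho^{N+1}).
$$
*They are given by the following identities, of polynomials in $k$ and of formal power series in $\rho$:*
$$
\sum_{j=0}^nA_j\binom{k+n-j}{n-j}=\pi^{-n}\sum_{j=0}^na_jk^{n-j},\tag{2}
$$
$$
\sum_{j\ge0}B_j\rho^j=-\pi^{-n}\sum_{j\ge0}a_{n+1+j}\frac{(\log(1-\rho))^j}{j!}.\tag{3}
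$$

**(iii)** *For every subset $U\subset M$ and every $m\ge0$,*
$$
B_0=\dots=B_m=0\text{ on }U\iff a_{n+1}=\dots=a_{n+1+m}=0\text{ on }U .
$$
*In particular, for open $U$, the function $\Psi$ is flat along $S|_U$ if and only if $a_j|_U=0$ for all $j>n$.*

The binomial coefficient in (2) has degree $n-j$ in $k$. So (2) determines $A_j$ as a universal linear combination of $a_0,\dots,a_j$. Likewise (3) determines $B_j$ as a universal linear combination of $a_{n+1},\dots,a_{n+1+j}$. Written out coefficient by coefficient, these are the explicit formulas of [EXX2, §3.3].

### Previous work

For compact $M$, the expansion in (i) is due to Boutet de Monvel and Sjöstrand [BS]. The expansion (1) is then due to Zelditch [Z] and Catlin [C], following Tian [T], and Lu [L] showed that the $a_j$ are curvature polynomials. For noncompact versions of (1), see [HM] and [EXX1, Appendix].

Lu and Tian [LT] proved, for compact $M$, that vanishing of the logarithmic term forces $a_j=0$ for $j>n$. They asked about the converse. Ebenfelt, Xiao and Xu proved the analogous equivalence for the Bergman kernel of $D$ in [EXX1], and the theorem above in [EXX2]. Palmieri and Shen [PS] also obtained the equivalence for compact $M$. They extended it to compact Sasakian manifolds by microlocal methods.

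The circle bundle proofs in [EXX2] and [PS] follow the summation method of [EXX1, §3], which was inspired by [C] and [EZ]. In that method one truncates (1) and sums each power of $k$ separately. In [EXX2] this takes the following steps:

1. Find the singularity of every polylogarithm $\sum_k x^k/k^j$ by induction on $j$.
2. Prove a finite-regularity estimate for the summed remainder.
3. Rearrange the terms into an expansion modulo $C^N$, for each $N$.
4. Pass from these expansions to a single smooth one by Borel's lemma.
5. Invert a triangular system to obtain (iii).

### What is new

Our contribution is the proof in Section 2. **We apply Borel's lemma before summing.** All negative powers of $k$ are then absorbed into one integral, and the remainder decreases rapidly. The five steps above reduce to Borel's lemma, integration by parts, a geometric series and a difference quotient. There are no polylogarithms and no expansions of finite regularity, and no additional tool replaces them. The function supplied by Borel's lemma is $-\Psi$ itself, so (3) and (iii) can be read off.

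We also identify $H^2$ directly by Parseval's identity. The theorem therefore does not need the Fatou boundary theory or the separate completeness argument of [EXX2, §2].

It is classical that a power series whose coefficients are moments is a Cauchy integral. Costin and Xia [CX] use this to study singularities of analytic functions. Our observation is that Borel's lemma makes the device available for any expansion of the form (1), convergent or not, with smooth parameters.

We use no result of [EXX1], [EXX2] or [PS]. We do not treat the applications in [EXX2, Theorems 3–6] or the Sasakian results of [PS].

## 2. Proof of the theorem

We use **Borel's lemma** in the following form. Given $c_0,c_1,\ldots\in C^\infty(M)$, there is $g\in C^\infty(M\times\mathbb R)$, vanishing for $|t|\ge\frac12$, with $\partial_t^jg(z,0)=c_j(z)$ for all $j$. This is [H, Theorem 1.2.6] combined with a partition of unity on $M$.

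### Step 1. The kernel is a power series

We first derive the standard formula (cf. [Z])
$$
\Pi(v,v)=\sum_{k\ge0}b_k(z)\,x^k.\tag{4}
$$
A holomorphic function on $D$ has a fibrewise Taylor series $F(v)=\sum_{k\ge 0} s_k(z)\cdot v^{\otimes k}$, where $s_k$ is a holomorphic section of $L^k$. Parseval's identity on each circle and monotone convergence give
$$
\int_S|F(rv)|^2d\sigma=\sum_k r^{2k}\|s_k\|^2,\qquad\text{hence}\qquad \|F\|^2=\sum_k\|s_k\|^2 .
$$
Conversely, let $(s_k)$ belong to the Hilbert sum $\bigoplus H_k$. Then $|s_k\cdot v^{\otimes k}|\le\|s_k\|(b_kx^k)^{1/2}$, and $b_k=O(k^n)$ locally uniformly. So the series converges locally uniformly on $D$.

Thus $H^2=\bigoplus H_k$ isometrically. Evaluation at $v$ has squared norm $b_k(z)x^k$ on the $k$th summand, and (4) follows.

Parseval's identity also shows that $F(r\,\cdot)$ converges in $L^2(S)$ as $r\to1$, to a function of norm $\|F\|$. So one gets the same kernel by viewing $H^2$ as a space of boundary values.

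### Step 2. The coefficients are moments

Apply Borel's lemma in the variable $t=\log y$, and extend by zero to $y\le0$. This gives $f\in C^\infty(M\times\mathbb R)$, vanishing near $y=2$, with
$$
(y\partial_y)^jf(z,1)=\pi^{-n}a_{n+1+j}(z)\qquad(j\ge0).\tag{5}
$$
For $k\geq1$, integrating by parts $N$ times gives
$$
\int_1^2 f\,\frac{dy}{y^{k+1}}=\pi^{-n}\sum_{j=0}^{N-1}\frac{a_{n+1+j}}{k^{j+1}}+\frac1{k^{N}}\int_1^2(y\partial_y)^Nf\,\frac{dy}{y^{k+1}} .
$$
The last term is $O(k^{-N-1})$, locally uniformly with all $z$-derivatives. So the integral on the left accounts for all negative powers of $k$ in (1).

Define the $A_j$ by (2). For all $k\ge0$, define $r_k\in C^\infty(M)$ by
$$
b_k=\sum_{j=0}^nA_j\binom{k+n-j}{n-j}+\int_1^2f\,\frac{dy}{y^{k+1}}+r_k.\tag{6}
$$
By (1), $r_k=O(k^{-N})$ for every $N$, locally uniformly with all derivatives.

### Step 3. Summation

Multiply (6) by $x^k$, where $0\le x<1$, and sum over $k\geq 0$. Use the binomial series $\sum_k\binom{k+m}{m}x^k=\rho^{-m-1}$ and the geometric series $\sum_k x^ky^{-k-1}=(y-x)^{-1}$, which converges uniformly for $y\in[1,2]$. By (4),
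$$
\Pi(v,v)=\frac{1}{\rho^{n+1}}\sum_{j=0}^nA_j\rho^{j}+\int_1^2\frac{f(z,y)}{y-x}\,dy+\sum_{k\ge0}r_k(z)x^k .
$$
The last series is smooth on $M\times[-1,1]$, because every termwise derivative converges locally uniformly there. The integral equals
$$
-f(z,x)\log\rho\;+\;f(z,x)\log(2-x)\;+\;\int_1^2\frac{f(z,y)-f(z,x)}{y-x}\,dy .
$$
The difference quotient is $\int_0^1(\partial_yf)(z,x+\tau(y-x))\,d\tau$, which is smooth in $(z,x,y)$. Hence
$$
\Pi(v,v)=\frac{1}{\rho^{n+1}}\sum_{j=0}^nA_j\rho^{j}-f(z,x)\log\rho+G(z,x)
$$
with $G$ smooth on $M\times[-1,1]$. The map $v\mapsto(z,x)$ is smooth on all of $L^*$. So the expansion in (i) holds with
$$
\Phi=\sum_{j=0}^nA_j\rho^j+\rho^{n+1}G(z,x),\qquad \Psi=-f(z,x).
$$

By (5), the Taylor series of $\Psi$ in the variable $t=\log(1-\rho)$ is $-\pi^{-n}\sum_j a_{n+1+j}t^j/j!$. This gives (3). At each fixed $z$, the order of vanishing of $\Psi$ is the same in the two coordinates $t$ and $\rho$. This gives (iii).

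### Step 4. Uniqueness

Taking the difference of two expansions, suppose that $\Phi$ and $\Psi$ are smooth on $D\cup S$ and that $\Phi=-\rho^{n+1}\Psi\log\rho$ on $D$. Restrict to a ray $\rho\mapsto\sqrt{1-\rho}\,v_0$, where $v_0\in S$.

If $\Psi$ vanished to a finite order $m\geq 0$ at $\rho=0$, then $\Phi$ would be $o(\rho^{n+m})$ but not $O(\rho^{n+m+1})$. Taylor's theorem rules this out for a smooth function. So $\Psi$ is flat on every ray, and therefore so is $\Phi$.

The rays form a collar of $S$, so both functions are flat along $S$. This proves the uniqueness in (i), and hence in (ii). ∎

## Appendix. Proof of the Bergman expansion (1)

The expansion (1) is quoted as an input in [EXX2]. We prove it here so that the passage from (a) and (b) to the theorem is complete.

The method is known. We perturb the Bargmann–Fock model, as in [HKSX], and correct by a $\bar\partial$-estimate, as in [T] and [BBS]. The argument is short because we reproduce values at only one point and recover derivatives by interpolation.

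We use the **Hörmander–Demailly estimate** [D1, Théorème 4.1], [D2, Theorem VIII.6.1]:

> Let $M$ admit a complete Kähler metric, and let $\omega$ be any Kähler metric on $M$. Let $E$ be a Hermitian holomorphic line bundle with curvature form at least $\omega$. Then every $\bar\partial$-closed $E$-valued $(n,1)$-form $\eta\in L^2$ equals $\bar\partial\xi$ for some $\xi$ with $\|\xi\|\le C\|\eta\|$. The constant $C$ depends only on the normalization of the norms.

Take $E=L^k\otimes K_M^{-1}$. By (b), its curvature form $k\omega+\operatorname{Ric}$ is at least $\omega$ for $k\ge C_0+1$. Let $P_k$ be the orthogonal projection onto $H_k$. For such $k$ and every smooth compactly supported section $u$ of $L^k$, the estimate with $\eta=\bar\partial u$ gives
$$
\|u-P_ku\|\le C\|\bar\partial u\|.\tag{7}
$$

### A.1. Rescaling

Let $p$ vary in a small closed coordinate ball. Make an affine change of coordinates, and multiply the frame by the exponential of a holomorphic polynomial of degree at most two, both depending smoothly on $p$. This gives coordinates $z$ centred at $p$ and a frame $\mathbf e$ with
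$$
|\mathbf e|^2=e^{-\varphi},\qquad \varphi(z)=|z|^2+\sum_\mu\mu(z)\varphi_\mu(z),\qquad dV=J\,dV_0,\qquad J(0)=1.
$$
Here $dV_0$ is Lebesgue measure, $\mu$ runs over the cubic monomials in $\operatorname{Re}z$ and $\operatorname{Im}z$, and $\varphi_\mu$ and $J$ are smooth in $(p,z)$.

Fix $N$. All estimates below are for large $k$ and are uniform in $p$. Put
$$
\varepsilon=k^{-1/2},\qquad z=\varepsilon w,\qquad \Omega=\{|w|<\varepsilon^{-1/3}\},\qquad d\gamma=\pi^{-n}e^{-|w|^2}dV_0(w).
$$
In A.1–A.3 we multiply all $L^2$ inner products on $M$ by $(k/\pi)^n$, which does not affect (7). The squared norm of $F(w)\mathbf e^k$ over $\Omega$ is then $\int_\Omega|F|^2W\,d\gamma$, where
$$
W=J(\varepsilon w)\exp\Big(-\sum_\mu\varepsilon\mu(w)\,\varphi_\mu(\varepsilon w)\Big).
$$
This is a smooth positive function of the quantities $\varepsilon w$ and $\varepsilon\mu(w)$. On $\Omega$ they satisfy $|\varepsilon w|\le\varepsilon^{2/3}$ and $|\varepsilon\mu(w)|\le1$. Hence $C^{-1}\le W\le C$ on $\Omega$, and Taylor's theorem in these quantities gives
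$$
W=\sum_{j=0}^N\varepsilon^jq_j+O\big(\varepsilon^{N+1}(1+|w|)^{3N+3}\big)\quad\text{on }\Omega,\qquad q_0=1 .
$$
Each $q_j$ is a polynomial in $w,\bar w$, independent of $k$ and $N$, with coefficients smooth in $p$. Since $w$ and $\mu(w)$ are odd, $q_j$ has the parity of $j$.

### A.2. An approximate reproducing section

Let $T$ be the orthogonal projection in $L^2(\mathbb C^n,\gamma)$ from polynomials in $w,\bar w$ onto holomorphic polynomials. It is given by $T(w^\alpha\bar w^\beta)=\partial^\beta w^\alpha$, so it preserves parity. Define
$$
Q_0=1,\qquad Q_j=-\sum_{i=1}^jT(q_iQ_{j-i}),\qquad Q=\sum_{j=0}^N\varepsilon^jQ_j .
$$
Then $Q_j$ is a holomorphic polynomial with the parity of $j$ and with coefficients smooth in $p$.

Put $R=\sum_{i+j\le N}\varepsilon^{i+j}q_iQ_j$. Its coefficients are bounded, and its degree is at most some $d$ independent of $k$. By construction,
$$
TR=1,\qquad QW=R+O\big(\varepsilon^{N+1}(1+|w|)^{C}\big)\quad\text{on }\Omega.\tag{8}
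$$
Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to $1$ on $\frac12\Omega$, with $0\le\chi\le1$ and $|\nabla_w\chi|\le C$. Set $u=\chi Q\,\mathbf e^k$.

Let $s\in H_k$ with $\|s\|\le1$, and write $s=F\mathbf e^k$ on $\Omega$. Then $\int_\Omega|F|^2d\gamma\le C$. By Cauchy's estimates, the Taylor polynomial $F_d$ of $F$ of degree $d$ at $0$ has bounded coefficients. We have
$$
\begin{aligned}
\langle s,u\rangle&=\int\chi F\bar R\,d\gamma+O(\varepsilon^{N+1})\\
&=\int\chi F_d\bar R\,d\gamma+O(\varepsilon^{N+1})\\
&=\int_{\mathbb C^n}F_d\bar R\,d\gamma+O(\varepsilon^{N+1})\\
&=F(0)+O(\varepsilon^{N+1}).
\end{aligned}\tag{9}
$$
The first line follows from (8) and the Cauchy–Schwarz inequality. In the second, the homogeneous terms of $F$ of degree greater than $d$ integrate to zero, because $\chi\,d\gamma$ is invariant under $w\mapsto e^{i\theta}w$. The third uses the Gaussian decay outside $\frac12\Omega$. The fourth uses $TR=1$.

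### A.3. The uniform expansion

Let $\kappa\in H_k$ represent the functional $s\mapsto F(0)$, and write $\kappa=K\mathbf e^k$ on $\Omega$. Then
$$
K(0)=\|\kappa\|^2=(\pi/k)^nb_k(p).
$$
Estimate (9) says that $\|P_ku-\kappa\|=O(\varepsilon^{N+1})$. Moreover,
$$
\|\bar\partial u\|^2\le Ck\int_{\mathbb C^n\setminus\frac12\Omega}|Q|^2d\gamma ,
$$
which is smaller than every power of $\varepsilon$. So (7) gives $\|u-\kappa\|=O(\varepsilon^{N+1})$.

The mean value inequality for the holomorphic function $Q-K$ on $\{|w|<1\}$ now yields
$$
(\pi/k)^nb_k(p)=\sum_{j=0}^N\varepsilon^jQ_j(0)+O(\varepsilon^{N+1}).
$$
By parity, $Q_j(0)=0$ for odd $j$. Since $N$ is arbitrary, (1) holds locally uniformly, with $a_j(p)=Q_{2j}(0)$. These coefficients are smooth in $p$. They are determined by the $b_k$, so they are globally defined on $M$.

### A.4. Derivatives

In a fixed chart and frame, $b_k=e^{-k\varphi}|Y|^2$, where $Y$ is the $\ell^2$-valued holomorphic map formed by an orthonormal basis of $H_k$. We know that $b_k=O(k^n)$, and $k\varphi$ varies by $O(1)$ on polydiscs of radius $1/k$. Cauchy's estimates on these polydiscs give
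$$
|\partial^\alpha Y|\le C_\alpha k^{n/2+|\alpha|}e^{k\varphi/2}.
$$
Hence $b_k=O(k^{n+l})$ locally in $C^l$, for every $l$.

Let $\Delta_m=b_k-\pi^{-n}\sum_{j\le m}a_jk^{n-j}$. Locally, $\Delta_m$ is $O(k^{n-m-1})$ in $C^0$ and $O(k^{n+2l})$ in $C^{2l}$. Multiply it by a fixed cutoff and apply the Landau–Kolmogorov inequality
$$
\|g\|_{C^l}^2\le C_l\|g\|_{C^0}\|g\|_{C^{2l}}\qquad(g\in C_c^\infty(\mathbb R^{2n})).
$$
This gives $\Delta_m=O(k^{n+l-(m+1)/2})$ locally in $C^l$.

For $m=2N+2l+1$ the bound is $O(k^{n-N-1})$. The difference $\Delta_N-\Delta_m=\pi^{-n}\sum_{N<j\le m}a_jk^{n-j}$ obeys the same bound. So (1) holds with all derivatives. ∎
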